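\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slto}{\mathfrak{sl}(2|1)}
\newcommand{\Uq}{U_q(\slto)}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\catd}{\mathscr{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\qt}{\mathsf{t}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\unit}{\mathbb{I}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
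\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Turaev-Viro invariants from quantum $\slto$ without an $R$-matrix]{Modified Turaev-Viro invariants\\ from quantum $\slto$ without an $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel and Geer showed that a category of $\Uq$-modules at a root of unity becomes relative spherical once the morphisms that are negligible for a modified trace are set to zero. It therefore gives invariants of 3-manifolds with a link and a cohomology class. We give a short proof of this theorem for roots of unity of every order $l\geq3$. The modified trace is written as an ordinary supertrace, using only the generators attached to the odd simple root, and the modified dimension becomes a telescoping sum. The one tensor product decomposition we need follows from a count of dimensions. No braiding, unrolled quantum group or ambidextrous object is used.
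\end{abstract}

\maketitle

\section{Introduction}

Turaev and Viro \cite{TV} assembled the quantum $6j$-symbols of $\mathfrak{sl}_2$ into an invariant of closed 3-manifolds, and Barrett and Westbury \cite{BW} extended their state sum to spherical fusion categories. A quantum group yields such a category when $q$ is a root of unity and one discards the morphisms which the quantum trace does not detect. For the superalgebra $\slto$ this recipe meets three obstacles. The typical modules have quantum dimension zero, they come in continuous families, and their tensor products need not be semi-simple.

Geer, Patureau-Mirand and Turaev \cite{GPT} designed a state sum for such situations. Its input is a relative $G$-spherical category (Definition \ref{D:sph}). This is a category graded by an abelian group $G$, finitely semi-simple in the degrees outside a small set $\X$, and equipped with two functions $\qd$ and $\bb$ that replace the quantum dimension.

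Let $L$ be a non-empty link in a closed connected oriented 3-manifold $M$. Take a triangulation $\T$ in which each edge has distinct ends and $L$ is the union of a set $\LL$ of edges passing through all vertices. Let $\Phi$ be a $G$-valued $1$-cocycle on $\T$ with no value in $\X$. A state $\varphi$ colors each oriented edge $e$ by a class of simple objects of degree $\Phi(e)$, opposite orientations receiving dual colors. Contracting the modified $6j$-symbols $|T|_\varphi$ of the tetrahedra along their common faces, one forms
\[
TV(\T,\LL,\Phi)=\sum_\varphi\ \prod_{e\notin\LL}\qd(\varphi(e))\prod_{e\in\LL}\bb(\varphi(e))\ \operatorname{cntr}\Big(\bigotimes_T|T|_\varphi\Big).
\]

\begin{theorem}[\cite{GPT,GP}]\label{T:TV}
For a relative $G$-spherical category with basic data, $TV(\T,\LL,\Phi)$ is an invariant of $M$, the isotopy class of $L$, and $[\Phi]\in H^1(M,G)$.
\end{theorem}

Anghel and Geer \cite{AG} proved that $\Uq$ provides such a category. They consider the category $\cat$ generated by the typical four dimensional modules $V(0,\alpha)$, and its quotient $\cat^N$ by the morphisms that are negligible for a modified trace. Their main theorem says that $\cat^N$ is relative $\C/\Z$-spherical, with explicit simple objects and explicit $\qd$ and $\bb$. In this paper we give a simpler proof of that result, which is Theorem \ref{T:main} below. The proof changes in four places.

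\begin{enumerate}
\item In \cite{AG} the trace is obtained from the structure of the non-semi-simple module $V(0,\alpha)\otimes V(0,\alpha)^*$ and the theory of ambidextrous objects. Its values are then found from Hopf links, using Ha's $R$-matrix \cite{Ha} for the unrolled quantum group. Here the trace is given by the formula
\[
\qt(f)=(q-q^{-1})^{-2}\str(sK_2^{-1}f),\qquad\text{where } [E_2,[F_2,s]]=\Id .
\]
The axioms and the values are read off from it.
\item The product $V(0,\alpha)\otimes V(n,\beta)$ is decomposed by counting dimensions, with no formula for any highest weight vector.
\item Semi-simplicity is proved without permuting tensor factors. It is enough to split the first factor in two. This removes the other use of the $R$-matrix.
\item The map $\bb$ comes from a three-term recursion, so the general fusion rules are not needed.
\end{enumerate}
We rely on the construction of the simple typical modules in \cite{AAB} and on the general state sum theory (Theorem \ref{T:TV} and Lemma \ref{L:basic}), as does \cite{AG}. No result proved in \cite{AG} is used. Three details of the arXiv version of \cite{AG} need adjusting: a parity shift, the negligible morphisms at the unit object, and the value of one constant for even $l$. They are explained in Remarks \ref{R:parity}, \ref{R:unit} and \ref{R:D}.

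Several ideas below come from earlier work. Our trace is in substance the modified trace on projective modules over the $\mathfrak{sl}(1|1)$ subalgebra, pulled back by restriction. The pull-back principle is due to Fontalvo Orozco and Gainutdinov \cite{FG}; see also \cite{BGR}. The relation between modified traces and integrals is from \cite{BBG}, and $s$ is the kind of operator that appears in Higman's projectivity criterion \cite{Hi}. Lemma \ref{L:ambi} is essentially from \cite{GPV}, and the passage from a character to a map $\bb$ is from \cite{GPT}. We prove what we need of all this directly. The statement of Lemma \ref{L:dec}, the character $\chi$, and the device of shifting parameters by a generic amount are from \cite{AG}.

The construction has been revisited since. Anghel, Geer and Patureau-Mirand \cite{AGP} obtain relative pre-modular categories from $\mathfrak{sl}(m|n)$ at roots of unity of odd order. Geer, Patureau-Mirand and Rupert \cite{GPR} extract from that work a general criterion for generic semi-simplicity. Both papers work in ribbon categories, so their application to $\slto$ again passes through the unrolled quantum group and its $R$-matrix. A related partial semisimplification of quantum $\slto$ is built as a relative Drinfeld center in \cite{CL}.

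\section{Categorical preliminaries}

\subsection{Traces}
Our categories are $\C$-linear and pivotal, with $\End(\unit)=\C$. We call $V$ \emph{simple} if $\End(V)$ is one dimensional, and a \emph{retract} of $W$ if $\Id_V$ factors through $W$. We say that $W$ is a \emph{direct sum} of $V_1,\dots,V_k$, where $k\geq0$, if there are morphisms $i_r:V_r\to W$ and $p_r:W\to V_r$ with $p_ri_{r'}=\delta_{rr'}\Id$ and $\sum_r i_rp_r=\Id_W$.

For $f\in\End(V\otimes W)$, closing the right strand gives $\ptr_R f\in\End(V)$, and closing the left strand gives $\ptr_L f\in\End(W)$. An \emph{ideal} is a full subcategory $\I$ that is stable under retracts and under tensoring, on either side, with arbitrary objects. Consider a family of linear forms $\qt_V$ on $\End(V)$, for $V\in\I$, which is cyclic: $\qt_V(uf)=\qt_W(fu)$ for $f:V\to W$ and $u:W\to V$. It is a \emph{right trace} if $\qt_{V\otimes W}(f)=\qt_V(\ptr_Rf)$ whenever $V\in\I$. It is a \emph{left trace} if $\qt_{V\otimes W}(f)=\qt_W(\ptr_Lf)$ whenever $W\in\I$. It is a \emph{trace} if it is both. The \emph{modified dimension} of $V\in\I$ is $\qd(V)=\qt_V(\Id_V)$.

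\subsection{T-ambi pairs}
Let $T$ be a closed colored ribbon graph drawn on $S^2$. Cutting an edge colored by a simple object $V$ gives a planar graph $T_V$, whose value is $\langle T_V\rangle\Id_V$ for a scalar $\langle T_V\rangle$. Let $\A$ be a class of simple objects, and let $\qd:\A\to\C^\times$ be invariant under isomorphism and duality. Then $(\A,\qd)$ is a \emph{t-ambi pair} if $\qd(V)\langle T_V\rangle=\qd(V')\langle T_{V'}\rangle$ for any two cuts of a trivalent graph $T$ with $V,V'\in\A$.

\begin{lemma}[cf.\ \cite{GPV}]\label{L:ambi}
Let $\qt$ be a trace on $\I$, and let $\A$ be a class of simple objects of $\I$ with $\qd(V)=\qd(V^*)\neq0$ for $V\in\A$. Then $(\A,\qd)$ is a t-ambi pair.
\end{lemma}

\begin{proof}
Invariance under isomorphism follows from cyclicity. Given two cut points, choose an embedded arc in $S^2$, transverse to the edges and missing the coupons, whose first and last intersections with $T$ are these points. We may arrange that $T$ crosses the arc in the same direction at both. Cutting the sphere along the arc presents $T$ as the closure of some $f\in\End(V\otimes Y\otimes V')$. Closing $Y\otimes V'$ on the right gives $T_V$, and closing $V\otimes Y$ on the left gives $T_{V'}$. Hence $\qd(V)\langle T_V\rangle=\qt(f)=\qd(V')\langle T_{V'}\rangle$.
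\end{proof}

\subsection{Relative $G$-spherical categories}
A grading of a category $\mathscr S$ by an abelian group $G$ is a decomposition $\mathscr S=\bigoplus_g\mathscr S_g$ into non-empty full subcategories, with no non-zero morphisms between different degrees. One requires that $\unit$ has degree $0$, that degrees add under $\otimes$, and that they change sign under duality. A subset $\X\subset G$ is \emph{symmetric} if $\X=-\X$, and \emph{small} if finitely many of its translates never cover $G$. Degrees outside $\X$, and objects of such degrees, are called \emph{generic}. We write $\A$ for the class of generic simple objects, and $\irr(g)$ for a set of representatives of the simple objects of degree $g$.

\begin{definition}[\cite{GPT,GP}]\label{D:sph}
A $G$-graded category $\mathscr S$ is \emph{relative $G$-spherical}, with respect to a small symmetric set $\X$ and maps $\qd:\A\to\C^\times$ and $\bb:\A\to\C$, if the following hold.
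\begin{enumerate}
\item For generic $g$, the set $\irr(g)$ is finite and each object of $\mathscr S_g$ is a direct sum of simple objects.
\item $(\A,\qd)$ is a t-ambi pair.
\item The map $\bb$ is invariant under isomorphism and duality. Moreover, if $g_1$, $g_2$, $g_1+g_2$ are generic and $V\in\irr(g_1+g_2)$, then
\[
\bb(V)=\sum_{V_1\in\irr(g_1),\ V_2\in\irr(g_2)}\bb(V_1)\bb(V_2)\dim\Hom(V,V_1\otimes V_2).
\]
\end{enumerate}
\end{definition}

The \emph{basic data} in Theorem \ref{T:TV} is a coherent choice of representatives for the simple objects and their duals. We need only the following fact about it.

\begin{lemma}[\cite{GP}]\label{L:basic}
A relative $G$-spherical category has basic data as soon as $\X$ contains every $g$ with $g=-g$.
\end{lemma}

\section{Quantum $\slto$ and its typical modules}

\subsection{Notation}
Let $l\geq3$. Put $l'=l$ for odd $l$ and $l'=l/2$ for even $l$. For $z\in\C$ write
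\[
q^z=e^{2\pi\sqrt{-1}z/l},\qquad \{z\}=q^z-q^{-z},\qquad [z]=\{z\}/\{1\}.
\]
From now on $G=\C/\Z$ and $\X=\frac12\Z/\Z$. A complex number $z$ is \emph{generic} if $z\notin\frac12\Z$, and in that case $\{z\}\neq0$. An integer $k$ satisfies $\{k\}=0$ exactly when $l'$ divides $k$. Tensor products of operators follow the Koszul sign rule, $[\,\cdot,\cdot\,]$ is the supercommutator, and $\str$ is the supertrace.

\subsection{The superalgebra}
Let $a_{11}=2$, $a_{12}=a_{21}=-1$ and $a_{22}=0$. The superalgebra $U=\Uq$ has commuting invertible generators $K_1,K_2$ and generators $E_1,E_2,F_1,F_2$. Only $E_2$ and $F_2$ are odd. The relations are
\begin{gather*}
K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\{1\}},\\
Y_2^2=0,\qquad Y_1^2Y_2-[2]Y_1Y_2Y_1+Y_2Y_1^2=0\qquad(Y=E,F).
\end{gather*}
(The relations $Y_2^2=0$ are not displayed in \cite{AG}, but they hold on the typical modules and their tensor products.) It is a Hopf superalgebra, with $K_i$ group-like and
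\[
\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i+1\otimes F_i .
\]

Let $\catd$ be the category of finite dimensional $U$-supermodules on which $K_1$ and $K_2$ are diagonalizable, with even morphisms. It is pivotal with pivot $K_2^{-2}$. Explicitly, the maps $V^*\otimes V\to\C$ and $\C\to V\otimes V^*$ are the usual ones, and the other two duality maps are
\[
v\otimes\lambda\mapsto(-1)^{|v||\lambda|}\lambda(K_2^{-2}v),\qquad 1\mapsto\sum_j(-1)^{|v_j|}v_j^*\otimes K_2^2v_j .
\]
Thus for $f\in\End_\catd(V\otimes W)$ and even operators $\phi$ on $V$ and $\psi$ on $W$,
\begin{equation}\label{E:ptr}
\str(\phi\,\ptr_Rf)=\str\big((\phi\otimes K_2^{-2})f\big),\qquad
\str(\psi\,\ptr_Lf)=\str\big((K_2^{2}\otimes\psi)f\big).
\end{equation}
A module has \emph{degree} $g\in G$ if all eigenvalues of $K_2$ have the form $q^z$ with $z\equiv g$ modulo $\Z$.

\subsection{Typical modules}
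A \emph{depth grading} on a module is a decomposition $M=\bigoplus M_{a,b}$, indexed by $\Z^2$ and preserved by the $K_i$, such that $F_1$ and $F_2$ add $(1,0)$ and $(0,1)$ to the depth, while $E_1$ and $E_2$ subtract them. Depth gradings pass to tensor products and duals. We put $\ch M=\sum\dim(M_{a,b})\,x^ay^b$.

\begin{proposition}[\cite{AAB}]\label{P:AAB}
Let $0\leq n\leq l'-1$ and let $\alpha$ be generic. There is a simple $U$-module $V(n,\alpha)$, depending only on $\alpha$ modulo $l$, with a basis $w_{\rho,\sigma,p}$, where $\rho,\sigma\in\{0,1\}$ and $0\leq p\leq n$. The vector $w_{\rho,\sigma,p}$ has parity $\rho+\sigma$, and $K_1,K_2$ act on it by $q^{n+\rho-\sigma-2p}$ and $q^{\alpha+\sigma+p}$. Giving it depth $(\sigma+p,\rho+\sigma)$ defines a depth grading.
\end{proposition}

The last sentence can be read off from the formulas for the action in \cite{AAB}, which are reproduced in \cite[\S3.4]{AG}. We will not use the coefficients in those formulas.

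Let $V_n^\alpha$ be $V(n,\alpha)$ with its parity shifted by $n$, and let $V_{-1}^\alpha=0$. Then
\begin{equation}\label{E:ch}
\ch V_n^\alpha=(1+y)(1+xy)(1+x+\dots+x^n),
\end{equation}
and in depth $(a,b)$ we have
\begin{equation}\label{E:wt}
K_1=q^{n-2a+b},\qquad K_2=q^{\alpha+a},\qquad\text{parity } n+b.
\end{equation}

A \emph{highest weight vector} is a non-zero eigenvector $v$ of $K_1$ and $K_2$, homogeneous for depth and parity, which is killed by $E_1$ and $E_2$. The module $Uv$ is spanned by words in $F_1,F_2$ applied to $v$. As usual it has a unique simple graded quotient, which up to a shift of depth depends only on the eigenvalues and parity of $v$.

Since $V_n^\alpha$ is simple, the joint kernel of $E_1$ and $E_2$ on it is the line through $w_{0,0,0}$. So the $V_n^\alpha$ are pairwise non-isomorphic for distinct $(n,\alpha\bmod l)$. The linear form dual to $w_{1,1,n}$ is a highest weight vector of the dual module, whence
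\begin{equation}\label{E:dual}
(V_n^\alpha)^*\cong V_n^{-\alpha-n-1}.
\end{equation}

We abbreviate
\[
E=E_2,\qquad F=F_2,\qquad K=K_2,\qquad H=EF+FE=(K-K^{-1})/\{1\}.
\]
Both $K$ and $H$ commute with $E$ and $F$.

\begin{lemma}\label{L:ker}
Let $M$ have generic degree and let $Z=\ker E\subset M$. Then $H$ is invertible on $M$, and $H^{-1}EF$ is a projection onto $Z$. If $M$ has a depth grading, then $\ch M=(1+y)\ch Z$.
\end{lemma}

\begin{proof}
The eigenvalues of $H$ are of the form $[z]$ with $z$ generic, so they are non-zero. The operator $H^{-1}EF$ takes values in $Z$ because $E^2=0$. It is the identity on $Z$ because $EF=H$ there. In particular $E$ maps $M$ onto $Z$ with kernel $Z$, which gives the last claim.
\end{proof}

\begin{lemma}[Decomposition]\label{L:dec}
Let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be generic, and let $0\leq n\leq l'-2$. Then $V_0^\alpha\otimes V_n^\beta$ and $V_n^\beta\otimes V_0^\alpha$ are both isomorphic to
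\[
V_n^\gamma\oplus V_{n+1}^\gamma\oplus V_{n-1}^{\gamma+1}\oplus V_n^{\gamma+1}.
\]
\end{lemma}

\begin{proof}
Let $M$ be either product and let $Z=\ker E$. Then \eqref{E:wt} holds on $M$ with $\gamma$ in place of $\alpha$. By \eqref{E:ch} and Lemma \ref{L:ker},
\[
\ch Z=(1+y)(1+xy)^2(1+x+\dots+x^n),\qquad \ch M=(1+y)\ch Z.
\]
This gives the following dimensions. The third column is omitted when $n=0$.
\[
\begin{array}{c|cccc}
(a,b)&(0,0)&(0,1)&(1,1)&(1,2)\\ \hline
\dim Z_{a,b}&1&1&3&2\\
\dim M_{a-1,b}&0&0&2&1\\
L_r&V_n^\gamma&V_{n+1}^\gamma&V_{n-1}^{\gamma+1}&V_n^{\gamma+1}
\end{array}
\]
In each column the map $E_1:Z_{a,b}\to M_{a-1,b}$ has a non-zero kernel. So there is a highest weight vector $v_r$ of that depth. By \eqref{E:wt}, the simple graded quotient of $Uv_r$ is the module $L_r$ in the last row. The $L_r$ are pairwise non-isomorphic and their dimensions add up to $16(n+1)=\dim M$. They are therefore all the graded composition factors of $M$, each occurring once.

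It remains to show that the kernel $R$ of $Uv_r\to L_r$ is zero, for then $M$ is the direct sum of the simple submodules $Uv_r$. If $R\neq0$, it has a graded composition factor $L_{r'}$ with $r'\neq r$, so it is non-zero in the depth of $v_{r'}$. By the table, this depth exceeds that of $v_r$ by one of
\[
(0,1),\qquad(1,2),\qquad(1,0),\qquad(1,1).
\]
Writing $L_r=V_m^\delta$, the last two cases occur only when $m\geq1$. Since $F_2^2=0$, the corresponding pieces of $Uv_r$ are spanned respectively by
\[
F_2v_r;\qquad F_2F_1F_2v_r;\qquad F_1v_r;\qquad F_1F_2v_r\ \text{and}\ F_2F_1v_r .
\]
By \eqref{E:ch}, the same pieces of $L_r$ already have dimensions $1,1,1,2$. So $R$ vanishes in these depths, a contradiction.
\end{proof}

\subsection{The category $\cat$}
As in \cite{AG}, let $\cat$ be the full subcategory of $\catd$ formed by the trivial module and the retracts of the products
\begin{equation}\label{E:prod}
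V_0^{\alpha_1}\otimes\dots\otimes V_0^{\alpha_k},\qquad k\geq1,\quad\alpha_i\notin\tfrac14\Z .
\end{equation}
Let $\I$ consist of these retracts. By \eqref{E:dual}, $\cat$ is a $G$-graded pivotal category, and $\I$ is an ideal in it.

\begin{lemma}\label{L:ideal}
Let $\alpha$ be generic. Then $V_n^\alpha\in\I$ for $0\leq n\leq l'-1$, and every object of $\I$ is a retract of $V_0^\alpha\otimes Y$ for some $Y\in\cat$.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\xi,\alpha-\xi\notin\frac14\Z$. By Lemma \ref{L:dec}, $V_0^\alpha$ is a retract of $V_0^\xi\otimes V_0^{\alpha-\xi}$, and $V_{n+1}^\alpha$ is a retract of $V_0^\xi\otimes V_n^{\alpha-\xi}$ for $n\leq l'-2$. The first claim follows by induction on $n$. For the second, choose $\eta$ with $\eta$, $\alpha+\eta$ and $\alpha_1-\alpha-\eta$ generic. Then the first factor of \eqref{E:prod} is a retract of $V_0^\alpha\otimes V_0^\eta\otimes V_0^{\alpha_1-\alpha-\eta}$.
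\end{proof}

\section{The trace and its modified dimension}

\subsection{Primitives}
Let $B\subset U$ be the subalgebra generated by $E$, $F$ and $K^{\pm1}$. By a \emph{$B$-map} we mean an even $B$-linear map. Morphisms of $\catd$ are $B$-maps, and so are the operators $K^i$ on a module and $K^i\otimes K^j$ on a tensor product. For an even operator $\phi$ commuting with $K$, set
\[
\partial\phi=[E,[F,\phi]].
\]
If $u$ and $f$ are $B$-maps and $\psi$ is another even operator commuting with $K$, then
\begin{equation}\label{E:parts}
\partial(u\phi f)=u(\partial\phi)f,\qquad \str\big((\partial\phi)\psi\big)=\str(\phi\,\partial\psi).
\end{equation}
The first identity is clear. For the second, note that $[E,[F,\psi]]+[F,[E,\psi]]=[H,\psi]=0$. Since $\str$ kills supercommutators,
\[
\str\big([E,[F,\phi]]\,\psi\big)=\str\big([F,\phi][E,\psi]\big)=-\str\big(\phi\,[F,[E,\psi]]\big)=\str(\phi\,\partial\psi).
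\]

A \emph{primitive} on $M$ is an even operator $s$ commuting with $K$ such that $\partial s=\Id_M$.

\begin{lemma}\label{L:prim}
\begin{enumerate}
\item On a module of generic degree, $H^{-2}EF$ is a primitive.
\item If $s$ is a primitive on $M$ and $W\in\catd$, then $s\otimes K^{-1}$ is a primitive on $M\otimes W$, and $K\otimes s$ is a primitive on $W\otimes M$.
\item Every object of $\I$ has a primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[F,EF]=FEF=HF$ and $[E,HF]=H^2$.

(2) Recall that $\Delta F=F\otimes K+1\otimes F$ and $\Delta E=E\otimes1+K^{-1}\otimes E$. As $K$ commutes with $E$, $F$ and $s$, one term drops out of each of the following brackets:
\begin{align*}
[\Delta F,s\otimes K^{-1}]&=[F,s]\otimes1,& [\Delta E,[F,s]\otimes1]&=\partial s\otimes1,\\
[\Delta F,K\otimes s]&=K\otimes[F,s],& [\Delta E,K\otimes[F,s]]&=1\otimes\partial s .
\end{align*}

(3) The products \eqref{E:prod} have primitives by (1) and (2). If $s$ is a primitive on $M$, and $i:W\to M$ and $p:M\to W$ satisfy $pi=\Id_W$, then $psi$ is a primitive on $W$ by \eqref{E:parts}.
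\end{proof}

The trivial module has no primitive, so $\I$ consists of exactly the other objects of $\cat$. If $M$ has a primitive $s$ and $f:M\to M$ is a $B$-map, we put
\[
\tau_M(f)=\str(sf).
\]

\begin{lemma}\label{L:tau}
The number $\tau_M(f)$ does not depend on $s$, and $\tau$ is cyclic for $B$-maps. Moreover, for $f\in\End_\catd(V\otimes W)$ and $\epsilon=\pm1$,
\begin{align}
\tau_{V\otimes W}\big((K^\epsilon\otimes K^{-1})f\big)&=\tau_V(K^\epsilon\ptr_Rf)&&\text{if $V$ has a primitive,}\label{E:R}\\
\tau_{V\otimes W}\big((K\otimes K^\epsilon)f\big)&=\tau_W(K^\epsilon\ptr_Lf)&&\text{if $W$ has a primitive.}\label{E:L}
\end{align}
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be primitives on $M$ and $M'$, and let $f:M\to M'$ and $u:M'\to M$ be $B$-maps. By \eqref{E:parts},
\[
\str(s\,uf)=\str\big(s\,\partial(us'f)\big)=\str(us'f)=\str(s'fu).
\]
This is cyclicity. The case $M'=M$, $u=\Id$ shows independence of the primitive.

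Now let $s$ be a primitive on $V$. Computed with the primitive $s\otimes K^{-1}$, the left side of \eqref{E:R} is $\str((sK^\epsilon\otimes K^{-2})f)$. Similarly, if $s$ is a primitive on $W$, then the left side of \eqref{E:L}, computed with $K\otimes s$, is $\str((K^2\otimes sK^\epsilon)f)$. Both formulas now follow from \eqref{E:ptr}.
\end{proof}

\subsection{A telescoping sum}

\begin{lemma}\label{L:dim}
For generic $\alpha$ and $0\leq n\leq l'-1$,
\[
\tau_{V_n^\alpha}(K^{-1})=\tau_{V_n^\alpha}(K)=(-1)^n\frac{\{1\}\{n+1\}}{\{\alpha\}\{\alpha+n+1\}} .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{L:ker} and \ref{L:prim}(1), $\tau(K^{\pm1})$ is the supertrace of $K^{\pm1}H^{-1}$ on $Z=\ker E$, and $\ch Z=(1+xy)(1+x+\dots+x^n)$. So $Z$ has a basis consisting, for each $0\leq p\leq n$, of a vector of parity $n$ with $K=q^{\alpha+p}$ and a vector of parity $n+1$ with $K=q^{\alpha+p+1}$. With $\theta(z)=q^{-z}/\{z\}$ we get
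\[
\tau(K^{-1})=(-1)^n\{1\}\sum_{p=0}^n\big(\theta(\alpha+p)-\theta(\alpha+p+1)\big)
=(-1)^n\{1\}\big(\theta(\alpha)-\theta(\alpha+n+1)\big).
\]
Since $\theta(z)-\theta(z')=\{z'-z\}/(\{z\}\{z'\})$, this is the stated value. Finally $(K-K^{-1})H^{-1}=\{1\}$ and $Z$ has superdimension zero, so $\tau(K)=\tau(K^{-1})$.
\end{proof}

\subsection{The modified trace}

\begin{theorem}\label{T:trace}
The formula $\qt_M(f)=\{1\}^{-2}\tau_M(K^{-1}f)$ defines a trace on $\I$, and every right trace on $\I$ is a multiple of it. Its modified dimension satisfies
\begin{equation}\label{E:d}
\qd(V_n^\alpha)=(-1)^n\frac{\{n+1\}}{\{1\}\{\alpha\}\{\alpha+n+1\}} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{L:tau}, $f\mapsto\tau(K^{-1}f)$ is a right trace (take $\epsilon=-1$ in \eqref{E:R}) and $f\mapsto\tau(Kf)$ is a left trace (take $\epsilon=1$ in \eqref{E:L}). We claim that they coincide. They agree on $V_0^\alpha$, by Schur's lemma and Lemma \ref{L:dim}. If they agree on $V$ and on $W$, then for $f\in\End_\cat(V\otimes W)$, formulas \eqref{E:R} and \eqref{E:L} let us invert one $K$ at a time:
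\[
\tau\big((K^{-1}\otimes K^{-1})f\big)=\tau\big((K\otimes K^{-1})f\big)=\tau\big((K\otimes K)f\big).
\]
So they agree on all products \eqref{E:prod}, and by cyclicity on their retracts. Thus $\qt$ is a trace, and \eqref{E:d} is Lemma \ref{L:dim}.

By Lemma \ref{L:ideal}, cyclicity and the right partial trace property, a right trace on $\I$ is determined by its value on the identity of a single $V_0^\alpha$. As $\qd(V_0^\alpha)\neq0$, it is a multiple of $\qt$.
\end{proof}

By uniqueness, $\qt$ is the right trace used in \cite{AG}. The normalizations also agree, since both give $\qd(V_0^{1/3})=1/(\{1/3\}\{4/3\})$.

\begin{remark}\label{R:parity}
The notation of \cite{AG} does not distinguish a module from its parity shift. The formula given there for $\qd$ is \eqref{E:d} without the sign. This is the value of our formula on $V(n,\alpha)$, whose highest weight vector is even. By Lemma \ref{L:dec}, the copy that occurs in $\cat$ is $V_n^\alpha$, and shifting the parity changes the sign of $\tau$. The sign cannot be dropped. Indeed $\qd(V_0^\alpha\otimes V_0^\beta)=0$ because $V_0^\beta$ has quantum dimension zero, whereas for $l\neq4$ the unsigned values on the three summands have a non-zero sum.
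\end{remark}

\section{The relative $\C/\Z$-spherical structure}

\subsection{The quotient category}
We call a morphism $f:V\to W$ of $\cat$ \emph{negligible} if $\qt_P(ufh)=0$ for all $P\in\I$, $h:P\to V$ and $u:W\to P$. When $V,W\in\I$, cyclicity shows that this is the condition of \cite{AG}, namely $\qt_V(uf)=0$ for all $u:W\to V$. Let $\cat^N$ have the same objects as $\cat$, with morphisms taken modulo the negligible ones.

\begin{lemma}\label{L:quot}
The category $\cat^N$ is a $G$-graded pivotal category with $\End(\unit)=\C$, and $\qt$ descends to a trace on its ideal $\I$.
\end{lemma}

\begin{proof}
Negligible morphisms are clearly stable under linear combinations and under composition with arbitrary morphisms. Let $f:V\to W$ be negligible, and take $P\in\I$, $h:P\to V\otimes Y$ and $u:W\otimes Y\to P$. Bending the strand $Y$ turns $h$ and $u$ into $h':P\otimes Y^*\to V$ and $u':W\to P\otimes Y^*$, with $\ptr_R(u'fh')=u(f\otimes\Id_Y)h$. Hence
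\[
\qt_P\big(u(f\otimes\Id_Y)h\big)=\qt_{P\otimes Y^*}(u'fh')=0,
\]
and $f\otimes\Id_Y$ is negligible. Since $\qt$ is also a left trace, so is $\Id_Y\otimes f$. The negligible morphisms thus form a tensor ideal, and the pivotal structure and the grading descend.

This tensor ideal does not contain the identity of $V_0^\alpha$, so it does not contain $\Id_\unit$. Thus $\End(\unit)$ is unchanged. In particular $\unit$ does not become a retract of an object of $\I$, so $\I$ remains an ideal. Finally, $\qt$ vanishes on negligible endomorphisms.
\end{proof}

\begin{remark}\label{R:unit}
In \cite{AG} no non-zero morphism to or from $\unit$ is declared negligible. That convention does not give a tensor ideal: the identity of $V_{l'-1}^\alpha$ is negligible, so its coevaluation must vanish in the quotient as well. The definition above is the only way to extend theirs from $\I$ to a tensor ideal of $\cat$. Indeed, each $W\in\I$ is a retract of some $W_1\otimes W_2$ with $W_1,W_2\in\I$, and $\Hom(\unit,W_1\otimes W_2)\cong\Hom(W_2^*,W_1)$. So a tensor ideal is determined by its restriction to $\I$.
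\end{remark}

\subsection{Generic semi-simplicity}
The \emph{alcove} is the set of modules $V_n^\gamma$ with $0\leq n\leq l'-2$ and $\gamma$ generic, taken modulo $l$. It has $l(l'-1)$ elements in each generic degree.

\begin{theorem}\label{T:ss}
In $\cat^N$ the alcove modules are simple and pairwise non-isomorphic, and every generic object is a direct sum of them. In particular they represent the class $\A$ of generic simple objects.
\end{theorem}

\begin{proof}
The modules $V_n^\gamma$ lie in $\I$ by Lemma \ref{L:ideal}. By Schur's lemma, the only morphisms among them in $\cat$ are the multiples of the identities. By \eqref{E:d}, the identity of $V_n^\gamma$ is negligible exactly when $n=l'-1$. So $V_{l'-1}^\gamma$ is a zero object of $\cat^N$, while the alcove modules remain simple, with no non-zero morphisms between distinct ones.

Call an object of $\cat^N$ \emph{split} if it is a direct sum of alcove modules. We use two properties of split objects.
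\begin{enumerate}
\item[(a)] A retract of a split object is split. Indeed, the endomorphism algebra of a split object is a product of matrix algebras, so each idempotent is conjugate to the projection onto some of the summands.
\item[(b)] If $M$ is split and $\alpha$ is generic, then $M\otimes V_0^\alpha$ and $V_0^\alpha\otimes M$ are split provided their degree is generic. This follows from Lemma \ref{L:dec}.
\end{enumerate}

By (a), it suffices to treat a product $M=V_0^{\alpha_1}\otimes\dots\otimes V_0^{\alpha_k}$ of generic degree. Choose $\xi$ such that
\[
\alpha_1-\xi,\qquad \xi,\qquad \xi+\alpha_2,\qquad\dots,\qquad \xi+\alpha_2+\dots+\alpha_k
\]
are all generic. Applying (b) on the right $k-1$ times shows that
\[
M'=V_0^\xi\otimes V_0^{\alpha_2}\otimes\dots\otimes V_0^{\alpha_k}
\]
is split. The object $V_0^{\alpha_1-\xi}\otimes M'$ has the same degree as $M$, so it is split by (b). Since $V_0^{\alpha_1}$ is a retract of $V_0^{\alpha_1-\xi}\otimes V_0^\xi$, the object $M$ is a retract of $V_0^{\alpha_1-\xi}\otimes M'$. So $M$ is split by (a).
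\end{proof}

\subsection{The map $\bb$}
Put $c=2+q+q^{-1}$ and $\chi_n=c\,[n+1]$. Then $\chi_{-1}=\chi_{l'-1}=0$, and the identity $[2][n+1]=[n+2]+[n]$ gives
\begin{equation}\label{E:rec}
\chi_0\chi_n=2\chi_n+\chi_{n+1}+\chi_{n-1}.
\end{equation}
Set $\chi(V_n^\gamma)=\chi_n$ on the alcove. Using Theorem \ref{T:ss}, extend $\chi$ additively to all generic objects of $\cat^N$. The formula $\chi(V_n^\gamma)=\chi_n$ then also holds for the zero objects $n=-1$ and $n=l'-1$. By \eqref{E:dual}, $\chi$ is invariant under duality.

\begin{lemma}\label{L:mult}
Let $V$ be in the alcove, and suppose that $M$ and $V\otimes M$ are generic objects of $\cat^N$. Then $\chi(V\otimes M)=\chi(V)\chi(M)$.
\end{lemma}

\begin{proof}
We use induction on the lower index of $V$. When it is $0$, we may assume that $M$ is in the alcove, and the claim follows from Lemma \ref{L:dec} and \eqref{E:rec}.

Suppose the claim holds up to some index $m\leq l'-3$, and let $V=V_{m+1}^\alpha$. Choose $\xi$ such that $\xi$, $\alpha-\xi$ and the degree of $V_m^{\alpha-\xi}\otimes M$ are generic. We evaluate $\chi$ on $V_0^\xi\otimes V_m^{\alpha-\xi}\otimes M$ in two ways: by removing one factor at a time, and by applying Lemma \ref{L:dec} to the first two factors. The induction hypothesis gives
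\[
\chi_0\chi_m\,\chi(M)=(2\chi_m+\chi_{m-1})\,\chi(M)+\chi(V_{m+1}^\alpha\otimes M).
\]
By \eqref{E:rec}, the last term equals $\chi_{m+1}\chi(M)$.
\end{proof}

For generic $g$, the sum
\begin{equation}\label{E:D}
\D=\sum_{V\in\irr(g)}\chi(V)^2=l\,c^2\sum_{k=1}^{l'-1}[k]^2
\end{equation}
is independent of $g$. It is positive, since $c>0$, each $[k]$ is real, and $[1]=1$.

\begin{lemma}\label{L:b}
The map $\bb=\chi/\D$ satisfies condition (3) of Definition \ref{D:sph}.
\end{lemma}

\begin{proof}
Let $g_1$, $g_2$, $g_1+g_2$ be generic, and let $V\in\irr(g_1+g_2)$ and $V_2\in\irr(g_2)$. For $V_1\in\irr(g_1)$ we have $\Hom(V,V_1\otimes V_2)\cong\Hom(V\otimes V_2^*,V_1)$. The dimension of this space is the multiplicity of $V_1$ in $V\otimes V_2^*$. So by Lemma \ref{L:mult},
\[
\sum_{V_1\in\irr(g_1)}\chi(V_1)\dim\Hom(V,V_1\otimes V_2)=\chi(V\otimes V_2^*)=\chi(V)\chi(V_2).
\]
Multiply by $\chi(V_2)/\D^2$ and sum over $V_2$. The right side becomes $\chi(V)/\D=\bb(V)$, as required.
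\end{proof}

\begin{remark}\label{R:D}
The definitions of $\chi$, $\D$ and $\bb$ are those of \cite[\S5.5]{AG}. Summing \eqref{E:D} gives $\D=-2ll'c^2/\{1\}^2$. The evaluation in \cite{AG} has $(l')^2$ in place of $ll'$. The two agree for odd $l$. For even $l$ one must count $l$, and not $l'$, lifts of a degree from $\C/\Z$ to $\C/l\Z$.
\end{remark}

\subsection{Main theorem}

\begin{theorem}[Anghel--Geer]\label{T:main}
Let $l\geq3$, $G=\C/\Z$ and $\X=\frac12\Z/\Z$. The generic simple objects of $\cat^N$ are represented by the modules $V_n^\gamma$ with $0\leq n\leq l'-2$ and $\gamma\in(\C\setminus\frac12\Z)/l\Z$. Equipped with
\[
\qd(V_n^\gamma)=(-1)^n\frac{\{n+1\}}{\{1\}\{\gamma\}\{\gamma+n+1\}},\qquad
\bb(V_n^\gamma)=\frac{(2+q+q^{-1})[n+1]}{\D},
\]
the category $\cat^N$ is relative $G$-spherical and has basic data. It therefore defines the modified Turaev-Viro invariant of Theorem \ref{T:TV}.
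\end{theorem}

\begin{proof}
The set $\X$ is symmetric and finite, hence small, and $\cat^N$ is a $G$-graded pivotal category by Lemma \ref{L:quot}. Theorem \ref{T:ss} gives the list of generic simple objects and condition (1) of Definition \ref{D:sph}. The function $\qd$ is the modified dimension of the trace induced on $\I$. By \eqref{E:d} and \eqref{E:dual}, it is non-zero and invariant under duality on $\A$. So Lemma \ref{L:ambi} gives condition (2). Condition (3) is Lemma \ref{L:b}. Finally $\X=\{g\in G: g=-g\}$, so Lemma \ref{L:basic} provides basic data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} B. Abdesselam, D. Arnaudon, M. Bauer, \emph{Centre and representations of $U_q(sl(2|1))$ at roots of unity}, J. Phys. A \textbf{30} (1997), 867--880.

\bibitem{AG} C. A.-M. Anghel, N. Geer, \emph{Modified Turaev-Viro invariants from quantum $\slto$}, J. Knot Theory Ramifications \textbf{29} (2020), 2050018. Our references are to the 2017 preprint arXiv:1705.03859.

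\bibitem{AGP} C. A.-M. Anghel, N. Geer, B. Patureau-Mirand, \emph{Relative (pre)-modular categories from special linear Lie superalgebras}, arXiv:2010.13759.

\bibitem{BW} J. Barrett, B. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3997--4022.

\bibitem{BBG} A. Beliakova, C. Blanchet, A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, arXiv:1801.00321.

\bibitem{BGR} J. Berger, A. M. Gainutdinov, I. Runkel, \emph{Non-semisimple link and manifold invariants for symplectic fermions}, arXiv:2307.06069.

\bibitem{CL} T. Creutzig, S. Lentner, \emph{Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$}, arXiv:2609.12895.

\bibitem{FG} A. F. Fontalvo Orozco, A. M. Gainutdinov, \emph{Module traces and Hopf group-coalgebras}, arXiv:1809.01122.

\bibitem{GP} N. Geer, B. Patureau-Mirand, \emph{Topological invariants from non-restricted quantum groups}, Algebr. Geom. Topol. \textbf{13} (2013), 3305--3363.

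\bibitem{GPR} N. Geer, B. Patureau-Mirand, M. Rupert, \emph{Some remarks on relative modular categories}, arXiv:2110.15518.

\bibitem{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified $6j$-symbols and 3-manifold invariants}, Adv. Math. \textbf{228} (2011), 1163--1202.

\bibitem{GPV} N. Geer, B. Patureau-Mirand, A. Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. \textbf{4} (2013), 91--124.

\bibitem{Ha} N. P. Ha, \emph{Topological invariants from quantum group $\mathcal U_\xi\slto$ at roots of unity}, arXiv:1607.03728.

\bibitem{Hi} D. G. Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem{TV} V. Turaev, O. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology \textbf{31} (1992), 865--902.

\end{thebibliography}

\end{document}
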